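\documentclass[aps,pra,10pt,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage{times}
\usepackage{hyperref}

\begin{document}

\title{Exact emergent $SO(n)$ symmetry in ultracold atoms coupled to $n$ cavity modes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study continuous symmetries of a transversely pumped Bose gas coupled to $n$ cavity modes, keeping all atomic momentum states. An $SO(3)$ symmetry has been proposed for three crossed cavities, and $SO(n)$ for $n$ cavities, within a few-mode truncation. Here, we prove that no setup built from finitely many plane waves has an exact non-Abelian continuous symmetry of its pumped modes. For three crossed cavities, the discarded states break $SO(3)$ at quartic order. We then show that longitudinal modes of one cavity, driven by spatially patterned pumps, have an exact $SO(n)$ symmetry in the thermodynamic limit. This holds for every $n$, for interacting atoms, and at any pump strength and temperature. Under strong pumping, the superradiant states form a sphere along which the full quantum dynamics has no restoring force. For separate atomic clouds, we give a deterministic pattern whose anisotropy is exponentially small in a power of the number of clouds, and we obtain the critical point and the $n-1$ Goldstone modes.
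\end{abstract}

\maketitle

\section{Introduction}

Quantum gases in optical resonators allow symmetry breaking to be designed through the choice of light modes and to be observed in the emitted field \cite{Review}. With one standing-wave mode, the superradiant transition breaks a $\mathbb{Z}_2$ symmetry \cite{Baumann}. With two crossed cavities, a circle of superradiant states and the associated Goldstone mode have been observed \cite{Leonard1,Leonard2}.

The $U(1)$ symmetry of the two-cavity system is approximate. Repeated photon scattering populates momentum states that break it \cite{Lang,Intertwined}, and it is recovered near threshold for a special geometry and a deep pump lattice \cite{Wu}. More robust $U(1)$ symmetries occur in ring and confocal cavities \cite{Ring,Guo}, and in Dicke models of internal atomic states \cite{Moodie}.

Rodr\'iguez Chiacchio and Nunnenkamp took the step to non-Abelian groups \cite{RCN}. Keeping one excited motional state per cavity, they found an $SO(3)$ symmetry for three crossed cavities and argued that $n$ cavities give $SO(n)$. A numerical study of four cavities without this truncation found instead a discrete set of ground states, and first-order transitions at weak interaction \cite{Quasi}. To our knowledge, it has remained open whether the motion of the atoms can support an exact $SO(n)$ symmetry for any $n\ge3$.

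In this paper, we show that it can, and identify what has to be changed. The untruncated model is introduced in Sec.~\ref{Model}. In Sec.~\ref{Sym}, we exclude all plane-wave setups and establish the symmetry for patterned pumps. We then discuss the phase diagram (Sec.~\ref{PD}), the excitations (Sec.~\ref{Exc}) and the atomic order (Sec.~\ref{SO}), and conclude in Sec.~\ref{Conc}. Proofs are given in the appendices.

The construction uses two earlier ideas. Pumping several longitudinal modes at different frequencies was studied in Ref.~\cite{Kraemer}. That a rotation-invariant distribution of couplings yields a continuous family of ordered states is known for the classical Hopfield model \cite{AGS,BvEN}. Here, this mechanism has to work for mobile, interacting bosons, which can move to the places where the couplings are most favorable.

\section{Model}
\label{Model}

We consider $N$ spinless bosons in a periodic cube of side $L$, at density $\rho=N/L^3$, coupled dispersively to $n$ cavity modes. We set $\hbar=k_B=1$ and measure lengths in units of the inverse optical wave number and energies in units of the recoil energy. The Hamiltonian reads
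\begin{equation}
\label{H}
\hat H=\delta\sum_{i=1}^n\hat a_i^\dagger\hat a_i+\sum_{j=1}^N\Big[-\nabla_j^2+{:}V\big(\bm r_j;\tfrac{\hat{\bm a}}{\sqrt N}\big){:}\Big]+\hat W,
\end{equation}
where $-\delta<0$ is the pump-cavity detuning and the colons denote normal ordering. In $\hat W=\sum_{j<j'}v(\bm r_j-\bm r_{j'})$, the pair potential $v\ge0$ is bounded and of finite range. The optical potential is
\begin{equation}
\label{Vgen}
V(\bm r;\bm\alpha)=V_0(\bm r)+V_1(\bm r;\bm q)+V_2(\bm r;\bm q),
\end{equation}
with $V_d$ bounded in $\bm r$, uniformly in $L$, and a homogeneous polynomial of degree $d$ in the quadratures $\bm q=(\mathrm{Re}\,\bm\alpha,\mathrm{Im}\,\bm\alpha)$. The three terms describe the static potentials, the pump-cavity interference, and the cavity lattices including inter-cavity scattering.

Let $F(\bm\alpha)$ be the free energy per atom of the gas in the classical potential $V(\bm r;\bm\alpha)$ at temperature $T$. At $T=0$, it is the ground state energy per atom. The Landau function is
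\begin{equation}
\label{E}
E(\bm\alpha)=\delta|\bm\alpha|^2+F(\bm\alpha).
\end{equation}
No approximation is made for the atoms, and minimizing $E$ is exact for $N\to\infty$ \cite{HeppLieb} [see also Eq.~\eqref{opineq}].

The \emph{crossed cavities} of Ref.~\cite{RCN} correspond to
\begin{align}
\label{Vcross}
V={}&U_p\cos^2y+2\lambda\cos y\sum_{i=1}^3\mathrm{Re}\,\alpha_i\cos(\bm k_i\cdot\bm r)\nonumber\\
&+U\sum_{i=1}^3|\alpha_i|^2\cos^2(\bm k_i\cdot\bm r),
\end{align}
with unit vectors $\bm k_i$ along three axes at $60^\circ$ in the $x$-$z$ plane. The effective model of that work keeps only the term proportional to $\lambda$ and projects it on four motional states.

Our \emph{patterned pump} setup uses $n$ longitudinal modes of one cavity along $x$, all with an antinode at its center. Mode $i$ is driven by its own pump frequency, with a real standing-wave profile $\xi_i(\bm r)$. Beat notes between different frequencies average out \cite{Kraemer}, leaving
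\begin{equation}
\label{Vpat}
V=U_p|\bm\xi(\bm r)|^2+2\lambda\cos x\;\bm\xi(\bm r)\cdot\mathrm{Re}\,\bm\alpha+U|\bm\alpha|^2\cos^2x .
\end{equation}
For two-level atoms $\lambda^2=U_pU$, but we only require $\delta>|U|$, and write $\delta_\pm=\delta\pm|U|$. As usual, the small differences between optical wave numbers are neglected across the cloud. For a 1~cm cavity, neighboring modes of equal parity dephase by about $6\times10^{-3}$~rad over $10~\mu$m.

The pump consists of $M$ beamlets,
\begin{equation}
\label{xi}
\bm\xi(\bm r)=\sum_{\ell=1}^M\bm u_\ell\,w_\ell(\bm r),\qquad \bm u_\ell\in\mathbb R^n,\quad|\bm u_\ell|=1,
\end{equation}
where $\bm u_\ell$ gives the amplitudes of the $n$ frequencies in beamlet $\ell$. In the simplest case, the cube is tiled by $M$ equal columns along $y$, each an integer number of wavelengths wide, and $w_\ell=\cos y$ in column $\ell$ and zero elsewhere. Then $|\bm\xi|^2=\cos^2y$, so the pump alone creates the usual clean lattice. Overlapping and diffracting beamlets are also allowed, subject to Eq.~\eqref{schur}.

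\section{Symmetries}
\label{Sym}

We call a group $G$ of rotations of $\bm q$ an \emph{exact symmetry} if
\begin{equation}
\label{def}
\lim_{L\to\infty}\big[E(R\bm q)-E(\bm q)\big]=0
\end{equation}
for all $R\in G$ and $\bm q$, at all $T>0$ and $\rho>0$. A symmetry of $\hat H$ that rotates the cavity fields and acts unitarily on the atoms satisfies this at every $L$. The definition also admits symmetries that appear only in the thermodynamic limit.

Our first result concerns setups in which $V_2$ is a finite sum of plane waves in $\bm r$. This covers any number of linear or ring cavities with plane-wave modes, for arbitrary angles, phases and polarizations. We prove in Appendix~\ref{AppA}:
\begin{itemize}
\item[(Ia)] If $SO(n)$, $n\ge3$, acting on $\bm\alpha$ is an exact symmetry, then $V_2=h(\bm r)|\bm\alpha|^2$ for real $\bm\alpha$, whatever the pump and the static potentials are.
\item[(Ib)] If $V_1$ is also a finite sum of plane waves, and $SU(2)$ or $SO(3)$, in any representation, is an exact symmetry, then $V_1$ vanishes on all non-singlet quadratures.
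\end{itemize}
Every non-Abelian compact connected group contains $SU(2)$ or $SO(3)$. By (Ib), plane waves therefore give at most Abelian continuous symmetries of the pumped modes. In particular, Eq.~\eqref{Vcross} with $\lambda\ne0$ is never $SO(3)$ symmetric, with or without inter-cavity scattering.

These statements also show what is needed. The modes must share one intensity profile and must not interfere with each other, and the pump cannot be a fixed finite set of plane waves. Equation~\eqref{Vpat} is designed to meet these conditions.

We now draw the $\bm u_\ell$ independently and uniformly from the unit sphere, and then keep them fixed. Let $\bar E$ be the average of $E$ over this choice. We assume that $v\ge v_0>0$ near the origin, which prevents the gas from collapsing into one column. Our main result is proved in Appendix~\ref{AppB}:
\begin{itemize}
\item[(II)] For every $n\ge2$, $\bar E(R\bm\alpha)=\bar E(\bm\alpha)$ for all $R\in O(n)$. For every $A>0$, there are constants $C,c>0$, independent of $L$, $M$ and $T\ge0$, such that for $0<\epsilon\le1$
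\begin{equation}
\label{main}
\mathrm{Prob}\Big[\sup_{|\bm\alpha|\le A}|E-\bar E|>\epsilon\Big]\le\Big(\frac C\epsilon\Big)^{2n}e^{-cM\epsilon^2}.
\end{equation}
If $M$ grows at least as a positive power of $L$, then with probability one $O(n)$ is an exact symmetry.
\end{itemize}
Thus, a single typical pattern is isotropic up to $O(\sqrt{\ln M/M})$. The pump may be arbitrarily strong, and no tuning of lattice depths or interactions is involved. The symmetry is emergent: a finite sample has no conserved angular momentum.

Randomness can be avoided by dividing the gas into $M$ separate ideal condensates of $N/M$ atoms. Each has periodic boundary conditions and is lit uniformly by one beamlet. At $T=0$ and for real $\bm\alpha$,
\begin{equation}
\label{clouds}
E(\bm\alpha)=\delta|\bm\alpha|^2+\frac1M\sum_{\ell=1}^M\mathcal E(\bm u_\ell\cdot\bm\alpha,|\bm\alpha|^2),
\end{equation}
where $\mathcal E(s,r^2)$ is the lowest eigenvalue of
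\begin{equation}
\label{hcloud}
-\nabla^2+U_p\cos^2y+2\lambda s\cos x\cos y+Ur^2\cos^2x .
\end{equation}
We choose the $\bm u_\ell$ to form a spherical $t$-design, i.e., a set whose average agrees with the spherical average for all polynomials of degree at most $t$ \cite{DGS}. Appendix~\ref{AppE} gives:
\begin{itemize}
\item[(III)] The function \eqref{clouds} is $O(n)$ invariant through order $|\bm\alpha|^t$. For suitable designs, its anisotropy on $|\bm\alpha|\le A$ is at most $C\exp(-cM^{1/(n-1)})$.
\end{itemize}
For $n=3$, six clouds suffice to remove all anisotropy below sixth order. Their vectors $\bm u_\ell$ are the six axes through the vertices of an icosahedron.

\section{Phase diagram}
\label{PD}

We now set $T=0$, where the minima of $E$ lie at real $\bm\alpha$, and compare the three systems.

\emph{Crossed cavities.} We take an ideal gas and absorb the dispersive shift in $\delta$ ($U=0$), as in Ref.~\cite{RCN}. The quartic part of $E$ then contains a term $\mathcal K\sum_{i<j}\alpha_i^2\alpha_j^2$, with $\mathcal K<0$ for every depth of the pump lattice (Appendix~\ref{AppD}). For $U_p=0$,
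\begin{align}
\label{quartic}
E={}&\Big(\delta-\frac{\lambda^2}2\Big)|\bm\alpha|^2+\frac{7\lambda^4}{128}|\bm\alpha|^4\nonumber\\
&-\frac{4531\lambda^4}{6720}\sum_{i<j}\alpha_i^2\alpha_j^2+O(|\bm\alpha|^6).
\end{align}
The truncated model has the quartic term $\lambda^4|\bm\alpha|^4/8$ instead. The discarded states thus enter at the same order as the term that stabilizes the sphere, however close one is to threshold. Along $(1,1,1)$, the quartic coefficient is $\lambda^4(7/128-4531/20160)<0$. Hence $\min E<0$ already for some $\lambda^2<2\delta$, where the origin is still a strict local minimum, and the transition is of first order. The mechanism is the one identified for two cavities in Refs.~\cite{Lang,Intertwined,Wu}.

\emph{Patterned pump, interacting gas.} We introduce $\hat{\bm X}+i\hat{\bm P}=\hat{\bm a}/\sqrt N$ with Hermitian $\hat{\bm X}$ and $\hat{\bm P}$. The full Hamiltonian obeys (Appendix~\ref{AppC})
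\begin{equation}
\label{opineq}
\frac{\hat H}N\ge\delta_-|\hat{\bm P}|^2+E(\hat{\bm X})-\frac{n\delta_+}{2N}.
\end{equation}
Let $r_*$ be a radius that minimizes $\bar E$. For a unit vector $\bm e$, let $|\bm e\rangle$ be the product of the coherent state with amplitude $\sqrt Nr_*\bm e$ and the atomic ground state in the potential $V(\bm r;r_*\bm e)$. Suppose that $|E-\bar E|\le\epsilon$ on a ball containing all minima. Then, for \emph{every} $\bm e$, the energy per atom of $|\bm e\rangle$ exceeds that of the true ground state by at most
\begin{equation}
\label{epsp}
\epsilon'=2\epsilon+\frac{n\delta_+}{2N}.
\end{equation}
By Eq.~\eqref{main}, this vanishes as $N,M\to\infty$.

The sphere does not shrink to a point. For column beamlets and red atomic detuning ($U<0$, $U_p=\lambda^2/U$), we find
\begin{equation}
\label{rlow}
r_*\ge\frac{|\lambda|}{16n^2\delta}-\frac{C_0}{|\lambda|},
\end{equation}
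with $C_0$ independent of $\lambda$, $L$ and $M$. A sufficiently strong pump therefore breaks the $SO(n)$ symmetry spontaneously.

\emph{Patterned pump, separate clouds.} Here the transition can be located exactly. We keep the same terms as in Eq.~\eqref{quartic}, $U_p=U=0$. Then $\mathcal E=a_0(\lambda s)$, where $a_0$ is the lowest Mathieu characteristic value. For $M\to\infty$,
\begin{equation}
\label{mathieu}
E=\delta r^2+\big\langle a_0(\lambda ru_1)\big\rangle_{\bm u},\qquad r=|\bm\alpha|,
\end{equation}
with $\langle\cdot\rangle_{\bm u}$ the average over the unit sphere. Appendix~\ref{AppE} shows that there are two phases, separated by a second-order transition at $\lambda_{\rm cr}=\sqrt{2n\delta}$:
\begin{itemize}
\item For $|\lambda|\le\lambda_{\rm cr}$, the only minimum is $\bm\alpha=0$.
\item For $|\lambda|>\lambda_{\rm cr}$, the minima have $r_*>0$ and arbitrary direction. Close to threshold,
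\begin{equation}
\label{rstar}
r_*^2\simeq\frac{32(n+2)}{21}\,\frac{\lambda^2-\lambda_{\rm cr}^2}{\lambda_{\rm cr}^4}.
\end{equation}
\end{itemize}

\section{Excitation spectrum}
\label{Exc}

For the interacting gas, the absence of a restoring force can be shown without linearizing. If $|\bm e\rangle$ evolves for a time $\tau$ under the full Hamiltonian, then (Appendix~\ref{AppC})
\begin{equation}
\label{drift}
\big\langle|\hat{\bm X}(\tau)-r_*\bm e|^2\big\rangle^{1/2}\le\sqrt{\frac n{4N}}+\delta_+\tau\sqrt{\frac{\epsilon'}{\delta_-}} .
\end{equation}
For a typical pattern with $M\le N$, the cavity field thus stays at any chosen point of the sphere for all times $\tau\ll(M/\ln M)^{1/4}$.

For separate clouds with $M\to\infty$, we obtain the spectrum by linearizing the mean-field equations around $\bm\alpha=r_*\bm e_1$, for general $U_p$ and $U$. Let $\varepsilon_m>0$ be the excitation energies of the cloud with pattern vector $\bm u$, and $f_m$ the matrix elements of $\cos x\cos y$ from its ground state. We define
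\begin{equation}
\chi_{\bm u}(\omega)=\sum_m\frac{2\varepsilon_m|f_m|^2}{\varepsilon_m^2-\omega^2},
\end{equation}
and $\tilde\delta=\delta+U\langle\langle\cos^2x\rangle\rangle_{\bm u}>0$. Each of the $n-1$ transverse field components satisfies
\begin{equation}
\label{sec}
\omega^2=\tilde\delta^2-2\lambda^2\tilde\delta\,\big\langle u_2^2\chi_{\bm u}(\omega)\big\rangle_{\bm u}.
\end{equation}
For $r_*>0$, the right-hand side vanishes at $\omega=0$ (Appendix~\ref{AppE}), so that Eq.~\eqref{sec} becomes
\begin{equation}
\label{gold}
\omega^2\bigg[1+4\lambda^2\tilde\delta\,\Big\langle u_2^2\sum_m\frac{|f_m|^2}{\varepsilon_m(\varepsilon_m^2-\omega^2)}\Big\rangle_{\bm u}\bigg]=0 .
\end{equation}
There are thus $n-1$ Goldstone modes throughout the superradiant phase, with all atomic bands included. The bracket is positive for $\omega^2<\min\varepsilon_m^2$, so there is no other transverse mode in this range. For $U_p=U=0$, the amplitude mode just above threshold has
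\begin{equation}
\label{amp}
\omega_A^2\simeq\frac{8\delta^2}{4+\delta^2}\Big(\frac{\lambda^2}{\lambda_{\rm cr}^2}-1\Big).
\end{equation}

\section{Atomic self-organization}
\label{SO}

The degenerate states differ in their atomic density. In the solvable case \eqref{mathieu}, cloud $\ell$ forms a checkerboard with order parameter
\begin{equation}
\Theta_\ell=\langle\cos x\cos y\rangle_\ell=\tfrac12a_0'(\lambda\,\bm u_\ell\cdot\bm\alpha),
\end{equation}
by the Hellmann-Feynman theorem. Near threshold, $\Theta_\ell\simeq-\lambda\,\bm u_\ell\cdot\bm\alpha/2$. The direction of $\bm\alpha$ divides the sphere of pattern vectors into two hemispheres, whose clouds occupy opposite checkerboards. A rotation of $\bm\alpha$ deepens the modulation in some clouds and weakens or reverses it in others. The distribution of the $\Theta_\ell$ is unchanged, and so is the energy. This differs from a ring cavity, where the degenerate states are translates of one another.

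\section{Conclusion}
\label{Conc}

We have shown that an $SO(n)$ symmetry, previously obtained from a few-mode description, can be made exact for every $n$ in the thermodynamic limit of an interacting gas with all motional states included. Crossed plane-wave cavities cannot achieve this for $n\ge3$, whereas modes with a common profile and patterned pumps do. The resulting superradiant phase has a sphere of degenerate states and $n-1$ flat directions. Six clouds already give $SO(3)$ at quartic order.

Some questions remain. Statements (Ia) and (Ib) concern symmetries that hold at all temperatures and densities, and do not exclude accidental degeneracies at special parameters. For the connected interacting gas, we have established the broken phase at strong pumping, but not the position or order of the transition. Finally, we have not included photon loss, which should drive diffusion along the sphere.

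\appendix

\section{Proof of (Ia) and (Ib)}
\label{AppA}

We use the following theorem of Duistermaat and van der Kallen \cite{DvdK}. If $Q$ is a complex Laurent polynomial in finitely many variables and $Q^m$ has zero constant term for every $m\ge1$, then the origin is not in the convex hull of the exponents of $Q$. Let $G=SU(2)$ or $SO(3)$ be an exact symmetry. For (Ia), we take the rotations of any three modes.

\emph{Reduction to one atom.} Let $\beta=1/T$ and
\begin{equation}
\zeta_L(\bm q)=L^{-3}\,\mathrm{Tr}\,e^{-\beta(-\nabla^2+V)} .
\end{equation}
At fixed $\beta$ and real $\bm q$, this is bounded above and away from zero, uniformly in $L$. We bound the partition function $Z_N$ of the atoms at small $\rho$.

Since $\hat W\ge0$, $Z_N$ is at most its ideal-gas value. Hence $Z_N\le\eta^{-N}\prod_\nu(1-\eta e^{-\beta E_\nu})^{-1}$, where $E_\nu$ are the one-atom levels and we choose $\eta=\rho/\zeta_L$. Using $-\ln(1-x)\le x+x^2$ for $0\le x\le1/2$, we get $\ln Z_N\le N\ln(e\zeta_L/\rho)+C\rho N$.

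For a lower bound, all permutations contribute nonnegative terms to the Feynman-Kac formula, and we keep only the identity. The Peierls-Bogoliubov inequality then gives
\begin{equation}
Z_N\ge\frac{(L^3\zeta_L)^N}{N!}\exp\Big(-\tfrac12\beta\rho N\tilde v\,e^{2\beta\|V\|_\infty}\Big),
\end{equation}
where $\tilde v=\int v\,d\bm r$. Here we used that the normalized one-atom density is at most $e^{2\beta\|V\|_\infty}/L^3$. Together,
\begin{equation}
\limsup_{L\to\infty}\big|\beta F+\ln(e\zeta_L/\rho)\big|\le C\rho .
\end{equation}
As $\rho$ is arbitrarily small, Eq.~\eqref{def} implies
\begin{equation}
\label{zinv}
\zeta_L(R\bm q)-\zeta_L(\bm q)\to0\qquad(L\to\infty).
\end{equation}

\emph{Complex fields.} By the Feynman-Kac formula, $\zeta_L$ is entire in $\bm q\in\mathbb C^{2n}$ and locally bounded, uniformly in $L$. By Vitali's theorem, Eq.~\eqref{zinv} holds for complex $\bm q$ as well.

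Let $J_3$ be a Hermitian generator of $G$ on $\mathbb C^{2n}$, and $\mathcal S$ the span of its eigenvectors with positive eigenvalue. We define the cone
\begin{equation}
\mathcal C=\{R\bm z:\ R\in G,\ \bm z\in\mathcal S\}.
\end{equation}
It spans the sum of all non-singlet components. It is also closed under complex conjugation, because conjugation reverses $J_3$ and a rotation by $\pi$ reverses it back.

For $\bm z\in\mathcal S$, the vector $e^{i\theta J_3}\bm z$ contains only positive frequencies in $\theta$. The average of $\zeta_L(e^{i\theta J_3}\bm z)$ over $0\le\theta\le4\pi$ therefore equals $\zeta_L(0)$. Equation~\eqref{zinv} and dominated convergence give
\begin{equation}
\label{znull}
\zeta_L(\bm z)-\zeta_L(0)\to0\qquad\text{for all }\bm z\in\mathcal C .
\end{equation}

\emph{High temperature.} Up to terms that vanish as $L\to\infty$, $(4\pi\beta)^{3/2}\zeta_L(\bm q)$ is the average of
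\begin{equation}
\exp\Big[-\int_0^\beta V(\bm r+\bm b_s;\bm q)\,ds\Big]
\end{equation}
over positions $\bm r$ and Brownian bridges $\bm b_s$. We fix $\bm z\in\mathcal C$ and $\sigma>0$, and set $\bm q=(\sigma/\beta)^{1/2}\bm z$. For $\beta\le1$, the exponent is bounded. It differs from $-\sigma V_2(\bm r;\bm z)$ by at most $C(\sqrt\beta+\max_s|\bm b_s|)$, since $V_0$, $V_1$ and $\nabla V_2$ are bounded. Taking $L\to\infty$ and then $\beta\to0$ in Eq.~\eqref{znull}, we obtain
\begin{equation}
\label{mom}
\mathcal M\big[e^{-\sigma V_d(\cdot;\bm z)}\big]=1\qquad(\sigma>0,\ \bm z\in\mathcal C)
\end{equation}
with $d=2$, where $\mathcal M$ is the spatial mean. Expanding in $\sigma$ shows that $\mathcal M[V_d(\cdot;\bm z)^m]=0$ for all $m\ge1$.

\emph{Constant terms.} We write $V_d=\sum_{\bm p}c_{\bm p}(\bm z)e^{i\bm p\cdot\bm r}$, and suppose that some $c_{\bm p}$ does not vanish identically on $\mathcal C$. Reality of the potential gives $c_{-\bm p}(\bm z)=c_{\bm p}(\bm z^*)^*$, so $c_{-\bm p}$ does not vanish identically either. Both are real-analytic functions on the connected manifold $G\times\mathcal S$. There is thus a point $\bm z\in\mathcal C$ where both are nonzero.

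The wave vectors generate a free Abelian group of finite rank. In a basis of this group, $V_d(\cdot;\bm z)$ is a Laurent polynomial and $\mathcal M$ is its constant term. The exponents include $\bm p$ and $-\bm p$, so their convex hull contains the origin. This contradicts the theorem above. Hence $V_d(\cdot;\bm z)=0$ on $\mathcal C$.

For (Ia), $\mathcal C$ contains the vectors $(\bm e+i\bm e',0)$ for all orthonormal real $\bm e,\bm e'$ supported on the three modes. A real quadratic form that vanishes on all $\bm e+i\bm e'$ is a multiple of the identity. Applying this to every triple of modes proves (Ia).

For (Ib), we now know that $V_2=0$ on $\mathcal C$. Repeating the high-temperature limit with $\bm q=(\sigma/\beta)\bm z$ gives Eq.~\eqref{mom} with $d=1$, and hence $V_1=0$ on $\mathcal C$. By linearity, $V_1$ vanishes on the span of $\mathcal C$, which proves (Ib).

The argument does not apply to $U(1)$. There, the null vectors form two lines exchanged by conjugation, and on them the ring-cavity modes combine to $e^{\pm ix}$.

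\section{Proof of (II)}
\label{AppB}

We divide the cube into $K$ cubic cells of fixed side $b$, so small that $v\ge v_0$ for any two atoms in the same cell. Let $w_{\ell c}$ be the supremum of $|w_\ell|$ on cell $c$. Our only assumption on the real profiles $w_\ell$ is that, for a fixed constant $B$,
\begin{equation}
\label{schur}
\sum_\ell w_{\ell c}\le B,\qquad\sum_cw_{\ell c}\le\frac{BK}M .
\end{equation}
For columns, this holds with $B=1$ if $b$ divides $2\pi$. In general $|\bm\xi|\le B$, so for $|\bm\alpha|\le A$ we have $|V|\le V_*=|U_p|B^2+2|\lambda|BA+|U|A^2$.

\emph{Invariance of the mean.} The potential \eqref{Vpat} is unchanged if $\bm\alpha$ and all $\bm u_\ell$ are transformed by the same $R\in O(n)$. The distribution of the $\bm u_\ell$ is invariant under $R$. Hence $\bar E(R\bm\alpha)=\bar E(\bm\alpha)$.

\emph{Bound on local atom numbers.} Let $T>0$, and let $F_s$ be the free energy per atom with interaction $s\hat W$. It is concave in $s$, so $\langle\hat W\rangle/N\le F_1-F_0$. Removing the optical potential changes this difference by at most $2V_*$. Without that potential, concavity bounds the difference by $\langle\hat W\rangle/N$ in the uniform ideal gas. In any Fock state of plane waves, the direct and exchange energies are each at most $\tilde vN^2/(2L^3)$. Therefore
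\begin{equation}
\langle\hat W\rangle\le N(\rho\tilde v+2V_*).
\end{equation}
The cell occupations satisfy $\sum_c\hat n_c^2\le N+2\hat W/v_0$. With $n_c=\langle\hat n_c\rangle$, it follows that
\begin{equation}
\label{nc}
\sum_cn_c^2\le\Gamma N,\qquad\Gamma=1+\frac{2(\rho\tilde v+2V_*)}{v_0},
\end{equation}
for every pattern.

\emph{Sensitivity to the pattern.} Differentiating the free energy gives
\begin{equation}
\nabla_{\bm u_\ell}F=\frac2N\int\varrho\,w_\ell\,\big(U_p\bm\xi+\lambda\cos x\,\mathrm{Re}\,\bm\alpha\big)\,d\bm r,
\end{equation}
where $\varrho(\bm r)$ is the atomic density. Thus $|\nabla_{\bm u_\ell}F|\le(C_1/N)\sum_cw_{\ell c}n_c$, with $C_1=2|U_p|B+2|\lambda|A$. The Cauchy-Schwarz inequality and Eqs.~\eqref{schur} and \eqref{nc} yield
\begin{align}
\sum_\ell|\nabla_{\bm u_\ell}F|^2&\le\frac{C_1^2}{N^2}\,\frac{BK}M\sum_{\ell,c}w_{\ell c}n_c^2\nonumber\\
&\le\frac{\Lambda^2}M,\qquad\Lambda^2=\frac{C_1^2B^2\Gamma}{\rho b^3}.
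\end{align}
This Lipschitz bound is independent of $T$, and so persists at $T=0$.

\emph{Concentration.} The uniform probability measure on the unit sphere in $\mathbb R^n$, $n\ge2$, satisfies the logarithmic Sobolev inequality \cite{MW}
\begin{equation}
\label{lsi}
\int\psi^2\ln\psi^2\le\frac2{n-1}\int|\nabla\psi|^2\qquad\Big(\int\psi^2=1\Big).
\end{equation}
Products of spheres obey it with the same constant, and it implies Gaussian concentration of Lipschitz functions \cite{Ledoux}. At fixed $\bm\alpha$, this gives
\begin{equation}
\mathrm{Prob}\big[|E-\bar E|>\epsilon/2\big]\le2e^{-(n-1)M\epsilon^2/8\Lambda^2}.
\end{equation}
On $|\bm\alpha|\le A$, both $F$ and its average are Lipschitz in $\bm\alpha$ with constant $C_2=2|\lambda|B+2|U|A$. We cover this ball by $(C/\epsilon)^{2n}$ balls of radius $\epsilon/(4C_2)$. A union bound over their centers proves Eq.~\eqref{main}.

It remains to treat all $\rho$ and $T$ with the same pattern. A compact range of positive densities contains $O(L^3)$ values of $N$, and $\Lambda$ is bounded on it. Moreover, $F$ is concave and nonincreasing in $T$, and lies within a constant of the ideal-gas free energy. It is therefore Lipschitz on bounded intervals of $T$, uniformly in $L$ and in the pattern. A further union bound multiplies Eq.~\eqref{main} by $O(L^3/\epsilon)$. If $M\ge L^a$ with $a>0$, the result is summable over the allowed sizes $L\in2\pi\mathbb N$. The Borel-Cantelli lemma, applied to countably many $\epsilon$ and parameter ranges, gives Eq.~\eqref{def} with probability one.

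\section{Ground states and dynamics of the interacting gas}
\label{AppC}

We have $[\hat X_i,\hat P_j]=i\delta_{ij}/(2N)$ and $\sum_i\hat a_i^\dagger\hat a_i=N|\hat{\bm X}|^2+N|\hat{\bm P}|^2-n/2$. For the potential \eqref{Vpat}, this gives
\begin{equation}
\hat H=\hat D\Big(N|\hat{\bm P}|^2-\frac n2\Big)+N\delta|\hat{\bm X}|^2+\hat H_{\rm at}(\hat{\bm X}).
\end{equation}
Here $\hat H_{\rm at}(\bm\alpha)$ is the atomic Hamiltonian in the classical potential, and $\hat D=\delta+(U/N)\sum_j\cos^2x_j$. Equation~\eqref{opineq} follows from $\delta_-\le\hat D\le\delta_+$ and $\hat H_{\rm at}(\bm X)\ge NF(\bm X)$.

The bound
\begin{equation}
\label{coerc}
E(\bm\alpha)-E(0)\ge\delta_-|\bm\alpha|^2-2|\lambda|B|\bm\alpha|
\end{equation}
confines the minima of $E$ and $\bar E$ to $|\bm\alpha|\le2|\lambda|B/\delta_-$. The state $|\bm e\rangle$ has energy per atom
\begin{equation}
E(r_*\bm e)\le\min\bar E+\epsilon\le\min E+2\epsilon .
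\end{equation}
Comparison with Eq.~\eqref{opineq} proves the bound \eqref{epsp}.

Energy conservation and Eq.~\eqref{opineq} then imply $\delta_-\langle|\hat{\bm P}(\tau)|^2\rangle\le\epsilon'$ at all times. The Heisenberg equation is $d\hat{\bm X}/d\tau=\hat D\hat{\bm P}$. We integrate it, apply the triangle inequality in Hilbert space, and use the initial variance $n/(4N)$. This yields Eq.~\eqref{drift}.

To prove Eq.~\eqref{rlow}, we note first that $E(0)\ge U_p$. For an upper bound at $\bm\alpha=r\bm e$, we distribute the atoms as evenly as possible over the unit cells of side $2\pi$. In each of these cells, we put them in one of two fixed smooth orbitals, supported where
\begin{equation}
\cos^2y\ge1-\kappa,\qquad\pm\cos x\cos y\ge\tfrac12,
\end{equation}
with $\kappa=|U|/(8n^2\delta)$. The sign is chosen so that the interference term is nonpositive. The kinetic and interaction energies per atom are bounded by a constant $C_3$, independent of $\lambda$, $L$ and $M$. The term proportional to $U$ is nonpositive, and $\langle|\bm u\cdot\bm e|\rangle_{\bm u}\ge\langle u_1^2\rangle_{\bm u}=1/n$. Thus
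\begin{equation}
\bar E(r\bm e)-\bar E(0)\le C_3+\frac{\kappa\lambda^2}{|U|}-\frac{|\lambda|r}n+\delta r^2 .
\end{equation}
At $r=|\lambda|/(2n\delta)$, the right-hand side equals $C_3-\lambda^2/(8n^2\delta)$. Equation~\eqref{coerc} with $B=1$ now gives Eq.~\eqref{rlow}, with $C_0=C_3/2$.

\section{Quartic energy of three crossed cavities}
\label{AppD}

We work in a periodic cell of the potential \eqref{Vcross}, with $U=0$ and $v=0$. Let $\phi(y)$ be the normalized ground state of $-\partial_y^2+U_p\cos^2y$, with energy $E_y$, and define
\begin{align}
\mathcal R_s&=(-\partial_y^2+U_p\cos^2y-E_y+s)^{-1},\nonumber\\
\gamma&=\cos y\;\mathcal R_1(\phi\cos y),\qquad g_s=\langle\gamma|\mathcal R_s|\gamma\rangle .
\end{align}
The perturbation is $V_1=2\lambda\Phi\cos y$, with $\Phi=\sum_i\alpha_i\cos(\bm k_i\cdot\bm r)$. Odd orders vanish by the shift $y\to y+\pi$. The first-order state is $\psi_1=-2\lambda\Phi\,\mathcal R_1(\phi\cos y)$, and the fourth-order energy is
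\begin{equation}
E^{(4)}=-\langle V_1\psi_1|\mathcal G|V_1\psi_1\rangle-E^{(2)}\|\psi_1\|^2,
\end{equation}
with $\mathcal G$ the reduced resolvent. The last term is isotropic. In the first, $V_1\psi_1=-4\lambda^2\Phi^2\gamma$, where
\begin{align}
\Phi^2={}&\tfrac12|\bm\alpha|^2+\tfrac12\sum_i\alpha_i^2\cos(2\bm k_i\cdot\bm r)\nonumber\\
&+\sum_{i<j}\sum_\pm\alpha_i\alpha_j\cos[(\bm k_i\pm\bm k_j)\cdot\bm r].
\end{align}
The nine nonzero wave vectors are distinct up to sign. Their squared lengths are $4$ for $2\bm k_i$, and $1$ and $3$ for each pair $i<j$. Up to a multiple of $|\bm\alpha|^4$, we therefore have
\begin{equation}
E^{(4)}=-2\lambda^4g_4\sum_i\alpha_i^4-8\lambda^4(g_1+g_3)\sum_{i<j}\alpha_i^2\alpha_j^2 .
\end{equation}
Eliminating $\sum_i\alpha_i^4$ in favor of $|\bm\alpha|^4$ gives
\begin{equation}
\mathcal K=-4\lambda^4(2g_1+2g_3-g_4)<0,
\end{equation}
because $g_s$ is positive and decreasing in $s$.

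For $U_p=0$, we have $\gamma=(1+\cos2y)/4$ and $16g_s=1/s+1/(2s+8)$. Hence
\begin{equation}
\mathcal K=-\frac{\lambda^4}4\Big(\frac{11}5+\frac{17}{21}-\frac5{16}\Big)=-\frac{4531}{6720}\lambda^4 .
\end{equation}
The isotropic terms in Eq.~\eqref{quartic} are fixed by the case of one occupied cavity, Eq.~\eqref{a0} below.

\section{Separate clouds}
\label{AppE}

\emph{Proof of (III).} The lowest eigenvalue of the operator \eqref{hcloud} is simple, and hence analytic in $s$ and $r^2$. Its Taylor terms of order at most $t$ in $\bm\alpha$ are polynomials of degree at most $t$ in $\bm u_\ell$. A $t$-design averages these exactly.

For $r\le A$, the spectral gap is bounded below by compactness. The function $\mu\mapsto\mathcal E(r\mu,r^2)$ is then analytic and bounded in a fixed complex neighborhood of $[-1,1]$. Truncating its Chebyshev series at degree $t$ leaves an error of at most $Ce^{-ct}$. The design average thus differs from the spherical average by at most $2Ce^{-ct}$. Designs exist for every $M\ge c_nt^{n-1}$, with $c_n$ depending only on $n$ \cite{BRV}, which proves (III).

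Finally, $\mathcal E$ is even in $s$, by the shift $x\to x+\pi$. One point of each antipodal pair therefore suffices, and the twelve vertices of the icosahedron form a 5-design \cite{DGS}.

\emph{Critical point.} For $U_p=U=0$, the operator \eqref{hcloud} separates in the variables $\theta_\pm=x\pm y$ into two copies of $-2\partial_\theta^2+\nu\cos\theta$, with $\nu=\lambda s$. Each has lowest eigenvalue $a_0(\nu)/2$, where \cite{DLMF}
\begin{equation}
\label{a0}
a_0(\nu)=-\frac{\nu^2}2+\frac{7\nu^4}{128}+O(\nu^6).
\end{equation}
Equation~\eqref{lsi} on the circle and the Gibbs variational principle bound each copy below by $-\ln I_0(\nu)$, with $I_0$ the modified Bessel function. Hence $a_0(\nu)\ge-2\ln I_0(\nu)>-\nu^2/2$ for $\nu\ne0$.

It follows that $E>(\delta-\lambda^2/2n)r^2$ for $r>0$ and $\lambda\ne0$, so the origin is the only minimum for $|\lambda|\le\lambda_{\rm cr}$. Above $\lambda_{\rm cr}$, the origin is unstable. The minima stay bounded by Eq.~\eqref{coerc}, so by continuity they tend to the origin as $|\lambda|\to\lambda_{\rm cr}$. Inserting Eq.~\eqref{a0} and $\langle u_1^4\rangle_{\bm u}=3/[n(n+2)]$ into Eq.~\eqref{mathieu} gives Eq.~\eqref{rstar}.

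\emph{Spectrum.} The mean-field equation for the cavity is $i\dot{\bm\alpha}=\tilde\delta\bm\alpha+\lambda\langle\bm u\,\Theta_{\bm u}\rangle_{\bm u}$. A small transverse field $\alpha_2=X_2+iP_2$ at frequency $\omega$ changes $\Theta_{\bm u}$ by $-2\lambda u_2\chi_{\bm u}(\omega)X_2$. This change is odd in $u_2$, so different field components decouple, and
\begin{equation}
\dot X_2=\tilde\delta P_2,\qquad\dot P_2=-\big(\tilde\delta-2\lambda^2\langle u_2^2\chi_{\bm u}(\omega)\rangle_{\bm u}\big)X_2 .
\end{equation}
This gives Eq.~\eqref{sec}.

In the stationary state, $\Theta_{\bm u}$ depends only on $u_1$, with $\partial\Theta_{\bm u}/\partial u_1=-2\lambda r_*\chi_{\bm u}(0)$. By rotation invariance, $(u_2\partial_{u_1}-u_1\partial_{u_2})(u_2\Theta_{\bm u})$ has zero spherical average. Therefore
\begin{equation}
\langle u_1\Theta_{\bm u}\rangle_{\bm u}=-2\lambda r_*\langle u_2^2\chi_{\bm u}(0)\rangle_{\bm u}.
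\end{equation}
The stationarity condition $\tilde\delta r_*+\lambda\langle u_1\Theta_{\bm u}\rangle_{\bm u}=0$ becomes $\tilde\delta=2\lambda^2\langle u_2^2\chi_{\bm u}(0)\rangle_{\bm u}$, which yields Eq.~\eqref{gold}.

For $U_p=U=0$, the radial component obeys Eq.~\eqref{sec} with $u_1$ in place of $u_2$. At $\omega=0$, its right-hand side is $\delta E''(r_*)/2\simeq2\delta^2(\lambda^2/\lambda_{\rm cr}^2-1)$. At threshold, $\chi_{\bm u}(\omega)=1/(4-\omega^2)$. Expanding to order $\omega^2$ gives Eq.~\eqref{amp}.

\end{document}
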